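\documentclass[12pt]{amsart}

\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand\C{\mathbb{C}}
\newcommand\bi{\mathbf{i}}
\newcommand\ep{\epsilon}
\newcommand\ip[2]{\langle #1, #2 \rangle}

\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}

\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Permanents of singular correlation matrices]{Singular correlation matrices and Pierce's permanent conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
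  We prove Pierce's conjecture in every order: among all singular $n \times n$ complex correlation matrices, the Gram matrix of the regular simplex has the smallest permanent.  We also show that the minimizer is unique up to diagonal unitary similarity.  The proof takes place in bosonic Fock space, where we determine the permanental cofactors of a minimizer and then show that any two of its vectors are mirror images of one another.  As an application, we obtain the best constant in Marcus's inequality for singular positive semidefinite matrices of each order.
\end{abstract}

\maketitle
\thispagestyle{empty}

\tableofcontents

%
\section{Introduction}
%

Permanents of positive semidefinite matrices arise as norms of symmetric tensors, as moments of complex Gaussian vectors, and as bunching probabilities for bosons.  The permanent of an $n \times n$ matrix $A = (a_{ij})$ is
\[
  \per A = \sum_{\sigma \in S_n} \prod_{i=1}^n a_{i,\sigma(i)}.
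\]
Rescaling rows and columns reduces most questions to the case of a \emph{correlation matrix}, that is, a Hermitian positive semidefinite matrix with ones on the diagonal.  Marcus \cite{Mar63} proved that such a matrix has permanent at least one, with equality only for the identity matrix.

It is natural to ask how far Marcus's bound improves when the matrix is singular, so that it is the Gram matrix of $n$ unit vectors in $\C^{n-1}$.  The most symmetric example is the Gram matrix $Y_n$ of the regular simplex, all of whose off-diagonal entries equal $-1/(n-1)$.  Put $p_n = \per Y_n$.  Pierce \cite{Pie87} conjectured that
\begin{equation} \label{eq:Pierce}
  \per A \ge p_n
  \quad \text{for every singular $n \times n$ correlation matrix $A$.}
\end{equation}
Related lower bounds were studied by Grone and Pierce \cite{GP88}, and Frenzen and Fischer \cite{FF93} showed that $p_n$ decreases to $e/2$.  The conjecture is elementary for $n \le 3$, and we know of no published proof in any larger order.  One difficulty is that the competing configurations are very close in value.  For instance, the direct sum of $Y_{n-1}$ and $(1)$ has permanent only about $1+1/(4n^2)$ times that of $Y_n$.

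Our main result is Theorem~\ref{theo:main}, which asserts that \eqref{eq:Pierce} holds for all $n \ge 2$, with equality only when $A = D^* Y_n D$ for a diagonal unitary matrix $D$.  In Corollary~\ref{cor:Marcus} we deduce the sharp form of Marcus's inequality for singular matrices, together with a sharp product inequality for degenerate complex Gaussian vectors.  The proofs are self-contained and need no computer calculation.

We argue by induction on $n$, and examine a minimizer $A$.  Its kernel is spanned by a vector $w$ with positive entries, and its normalized matrix of permanental cofactors turns out to be $I - \frac12 w w^T$.  We then delete two of the vectors and regard the product of the others as a fixed state in Fock space.  The induction hypothesis says that a certain Hermitian form attached to this state is bounded below by $p_{n-1}/p_n - 1$.  Since the cofactors are known, this form can be computed on the two deleted vectors.  The outcome is a dichotomy (Proposition~\ref{prop:dichotomy}): either the two vectors are mirror images in the hyperplane spanned by the others, or they satisfy a strong numerical constraint.  We exclude the second alternative by comparing two rows of the equation $Aw=0$.

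The study of the permanental cofactors of an extremal matrix is familiar from the van der Waerden problem; see London \cite{Lon71}.  Extremal correlation matrices were used by F.~Zhang \cite{Zha13} in connection with Chollet's conjecture.  Counterexamples of least order, combined with the deletion of one or two vectors from a symmetric tensor, also appear in T.~Zhang's recent proof of that conjecture \cite{Zha26} and in Sra's work on permanental dominance \cite{Sra26}.  We do not use any results from these papers.

Section~\ref{sec:Fock} collects the identities in Fock space that we need, and Section~\ref{sec:simplex} gives a lower bound for $p_{n-1}/p_n$.  In Section~\ref{sec:minimizers} we find the cofactors of a minimizer.  Section~\ref{sec:pairs} is devoted to pairs of vectors and ends with the dichotomy.  The main theorem is proved in Section~\ref{sec:main}, and Section~\ref{sec:further} mentions two problems that remain open.

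\subsection*{Notation and conventions}

Inner products and Hermitian forms are conjugate linear in the first variable.  For a Hermitian form $\Lambda$, we abbreviate $\Lambda(z,z)$ to $\Lambda(z)$.  We write $|z|$ for the norm of a vector and $\|h\|$ for the norm of a polynomial.  The imaginary unit is $\bi$.  Terminating decimals denote exact rational numbers.

%
\section{Fock space} \label{sec:Fock}
%

In this section, $V$ is any finite-dimensional complex inner product space.

Let $\Sym(V)$ be the symmetric algebra of $V$.  Given an orthonormal basis $e_1,\dotsc,e_d$ of $V$, declare the monomials $e_1^{\alpha_1} \dotsm e_d^{\alpha_d}$ to be orthogonal, with squared norms $\alpha_1! \dotsm \alpha_d!$.  For $z \in V$, the adjoint of multiplication by $z$ is the derivation $\partial_z$ with $\partial_z v = \ip{z}{v}$ for $v \in V$.  These operators satisfy the Heisenberg relation
\begin{equation} \label{eq:Heisenberg}
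  \partial_z (v h) = v\, \partial_z h + \ip{z}{v} h,
  \quad z,v \in V,\ h \in \Sym(V).
\end{equation}
Repeated use of \eqref{eq:Heisenberg} gives the formula of Marcus and Newman \cite{MN62}:
\begin{equation} \label{eq:per-norm}
  \| v_1 \dotsm v_n \|^2 = \per \big( \ip{v_i}{v_j} \big)_{i,j=1}^n.
\end{equation}
For $h \in \Sym(V)$, define a positive semidefinite Hermitian form on $V$ by
\[
  \rho_h(u,v) = \ip{\partial_v h}{\partial_u h}.
\]

\begin{lem} \label{lem:Fock}
  For $h \in \Sym(V)$ and $u,v \in V$, we have
  \begin{equation} \label{eq:one-vector}
    \ip{uh}{vh} = \ip{u}{v} \|h\|^2 + \rho_h(u,v).
  \end{equation}
  If $u$ and $v$ are unit vectors and $a = \ip{u}{v}$, then
  \begin{equation} \label{eq:two-vectors}
    \|uvh\|^2 = (1+|a|^2) \|h\|^2 + \rho_h(u) + \rho_h(v) + 2 \re \big( \bar a \rho_h(u,v) \big) + \|\partial_u \partial_v h\|^2.
  \end{equation}
  If $h$ is homogeneous of degree $r$, then
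  \begin{equation} \label{eq:degree}
    \|\partial_u h\|^2 \le r |u|^2 \|h\|^2.
  \end{equation}
\end{lem}

\begin{proof}
  Equation \eqref{eq:one-vector} is immediate from \eqref{eq:Heisenberg}.  For \eqref{eq:two-vectors}, take the inner product of $h$ with
  \[
    \partial_u \partial_v (uvh) = (1+|a|^2) h + (v+au) \partial_v h + (u + \bar a v) \partial_u h + uv\, \partial_u \partial_v h.
  \]
  For \eqref{eq:degree}, we may assume that $u = e_1$.  The operator $e_1 \partial_{e_1}$ multiplies each monomial by its degree in $e_1$, which is at most $r$.
\end{proof}

In particular, \eqref{eq:one-vector} shows that
\begin{equation} \label{eq:monotone}
  \|uh\| \ge \|h\| \quad \text{whenever } |u| = 1.
\end{equation}
Together with \eqref{eq:per-norm}, this recovers Marcus's inequality.

%
\section{The regular simplex} \label{sec:simplex}
%

Here we estimate the numbers
\[
  \lambda_n := \frac{p_{n-1}}{p_n} - 1, \quad n \ge 3.
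\]
If $J$ is the all-ones matrix, then $Y_n = \frac{n}{n-1}(I - J/n)$.  Hence
\begin{equation} \label{eq:pn}
  p_n = \left( \frac{n}{n-1} \right)^n \sum_{r=0}^n \binom{n}{r} r! \left( -\frac1n \right)^r
  = \left( \frac{n}{n-1} \right)^n \int_0^\infty \left( 1 - \frac{s}{n} \right)^n e^{-s} \, ds.
\end{equation}
The first few values are
\[
  p_2 = 2,\quad p_3 = \frac32,\quad p_4 = \frac{40}{27},\quad p_5 = \frac{185}{128},\quad p_6 = \frac{4464}{3125}.
\]

\begin{lem} \label{lem:gap}
  We have $\lambda_n > 1/96$ for $3 \le n \le 6$, and
  \[
    \lambda_n \ge \frac{1}{4(n-1)^2} \quad \text{for } n \ge 7.
  \]
  In particular, the sequence $(p_n)$ is strictly decreasing.  Its limit is $e/2$.
\end{lem}

\begin{proof}
  The values above give $\lambda_3 = 1/3$, $\lambda_4 = 1/80$, $\lambda_5 = 25/999$, and $\lambda_6 = 6733/571392$, all of which exceed $1/96$.

  Write the integral in \eqref{eq:pn} as $Q_n = I_n + R_n$, where $I_n$ is the integral over $[0,n]$ and $R_n = (-1)^n e^{-n} n!/n^n$ is the remainder.  Since $|R_6| < 1/(100 \cdot 6^3)$ and $|R_{r+1}/R_r| \le 1/(2e) < (6/7)^3$, we have
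  \[
    |R_r| \le \frac{1}{100 r^3} \quad \text{for } r \ge 6.
  \]
  In $I_n$, substitute $1-s/n = e^{-y}$ and then $u = y+1-e^{-y}$.  Regarding $\varphi = 1/(1+e^y)$ as a function of $u \ge 0$, we obtain
  \[
    I_n = n \int_0^\infty \varphi(u) e^{-nu}\,du = \int_0^\infty \varphi(u/n) e^{-u} \, du.
  \]
  Thus $I_n \to \varphi(0) = 1/2$, and so $p_n \to e/2$.

  We have $0 < \varphi \le 1/2$ and
  \[
    -\varphi' = \varphi(1-\varphi)^2, \qquad -\varphi'' = \varphi (1-\varphi)^3 (3\varphi-1).
  \]
  The last expression is nonpositive for $\varphi \le 1/3$.  It increases with $\varphi$ on $(1/3,1/2]$, where its logarithmic derivative is at least $2-6+6$.  So it is at most $1/32$, and $-\varphi'(u) \le 1/8 + u/32$.

  Now let $n \ge 7$ and $k = n-1$.  The bound on $-\varphi'$ gives
  \begin{gather*}
    Q_n - Q_k \le \frac18 \left( \frac1k - \frac1n \right) + \frac{1}{32} \left( \frac{1}{k^2} - \frac{1}{n^2} \right) + \frac{1}{50k^3}
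    \le \frac{1}{8kn} \left( 1 + \frac{0.7}{k} \right), \\
    Q_k \ge \frac12 - \frac{1}{8k} - \frac{1}{32k^2} - \frac{1}{100k^3} \ge \frac12 \left( 1 - \frac{0.27}{k} \right).
  \end{gather*}
  Therefore
  \[
    \log \frac{Q_n}{Q_k} \le \frac{Q_n - Q_k}{Q_k} \le \frac{1}{4kn} \left( 1 + \frac{1.1}{k} \right).
  \]
  On the other hand, the expansion $n \log \frac{n}{n-1} = 1 + \frac{1}{2n} + \frac{1}{3n^2} + \dotsb$ shows that
  \[
    k \log \frac{k}{k-1} - n \log \frac{n}{n-1}
    \ge \frac{1}{4kn} \left( 2 + \frac{8}{3n} \right)
    \ge \frac{1}{4kn} \left( 2 + \frac{2.1}{k} \right).
  \]
  Subtracting, we find that $\lambda_n \ge \log (p_k/p_n) \ge \frac{1}{4kn} (1 + \frac1k) = \frac{1}{4k^2}$.
\end{proof}

%
\section{Minimizers} \label{sec:minimizers}
%

From now until the end of the proof of Theorem~\ref{theo:main}, we fix $n \ge 3$ and assume that \eqref{eq:Pierce} holds in order $n-1$.  We put $V = \C^{n-1}$ and $\lambda = \lambda_n$.

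By compactness, there is a singular $n \times n$ correlation matrix whose permanent is least.  Fix one, call it $A = (a_{ij})$, and write $a_{ij} = \ip{v_i}{v_j}$ for unit vectors $v_1,\dotsc,v_n \in V$.  Let $P = \per A$, so that $P \le p_n \le 3/2$.  By the induction hypothesis,
\begin{equation} \label{eq:induction}
  \|u_1 \dotsm u_{n-1}\|^2 \ge p_{n-1} \ge (1+\lambda) P
\end{equation}
for any linearly dependent unit vectors $u_1,\dotsc,u_{n-1}$.

It follows from \eqref{eq:monotone} and \eqref{eq:induction} that any $n-1$ of the $v_i$ are linearly independent.  So there is a relation
\begin{equation} \label{eq:relation}
  w_1 v_1 + \dotsb + w_n v_n = 0,
\end{equation}
unique up to a scalar, and all its coefficients are nonzero.  Multiplying the $v_i$ by scalars of modulus one replaces $A$ by a diagonal unitary conjugate.  We use this freedom to arrange that $w_i > 0$ for all $i$.

Define
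\[
  f = P^{-1/2} v_1 \dotsm v_n,\qquad f_i = f/v_i,\qquad f_{ij} = f/(v_i v_j),\qquad \partial_i = \partial_{v_i}.
\]
Then $\|f\| = 1$, and the numbers $\ip{f_i}{f_j}$ are the permanental cofactors of $A$ divided by $P$.

\begin{prop} \label{prop:cofactors}
  After multiplying $w$ by a positive scalar, we have
  \begin{equation} \label{eq:cofactors}
    \ip{f_i}{f_j} = \delta_{i,j} - \tfrac12 w_i w_j \quad \text{for all } i,j.
  \end{equation}
\end{prop}

\begin{proof}
  Fix $i$.  By minimality, the Hermitian form $\|z f_i\|^2 - |z|^2$ on $V$ is positive semidefinite.  It vanishes at $z = v_i$, so $v_i$ lies in its radical.  Thus, for all $z \in V$,
  \[
    \ip{z}{v_i} = \ip{z f_i}{f} = \ip{f_i}{\partial_z f} = \sum_j \ip{z}{v_j} \ip{f_i}{f_j}.
  \]
  Hence $\sum_j (\ip{f_i}{f_j} - \delta_{i,j}) v_j = 0$.  Every row of the Hermitian matrix $(\ip{f_i}{f_j} - \delta_{i,j})$ is therefore a multiple of $(w_1,\dotsc,w_n)$, and so this matrix equals $(-\nu w_i w_j)$ for some real $\nu$.

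  By \eqref{eq:one-vector}, we have $\nu w_i^2 = 1 - \|f_i\|^2 = \|\partial_i f_i\|^2 \ge 0$.  If $\nu = 0$, then the $f_j$ are orthonormal and $0 = v_i \partial_i f_i = \sum_{j \ne i} a_{ij} f_j$ for all $i$.  This forces $A = I$, which is not singular.  So $\nu > 0$, and we may rescale $w$ to make $\nu = 1/2$.
\end{proof}

We keep this normalization, and we call $x_i := w_i^2$ the \emph{weight} of $i$.  For $i \ne j$, define $b_{ij} \in \C$ by
\[
  a_{ij} = - w_i w_j b_{ij}.
\]
Taking the inner product of \eqref{eq:relation} with $v_i$ gives
\begin{equation} \label{eq:row}
  \sum_{j \ne i} x_j b_{ij} = 1 \quad \text{for all } i.
\end{equation}

%
\section{Pairs of vectors} \label{sec:pairs}
%

In this section we fix two distinct indices $i$ and $j$, and we mostly omit them from the notation.

\subsection{A Hermitian form}

Put
\begin{gather*}
  a = a_{ij},\qquad b = b_{ij},\qquad q = x_i x_j,\qquad E = \frac{x_i+x_j}{2},\qquad H = \frac{q}{E}, \\
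  h = f_{ij},\qquad \rho = \rho_h,\qquad \ep = 1 - \|h\|^2.
\end{gather*}
Thus $E$ and $H$ are the arithmetic and harmonic means of the two weights, and $H \le \sqrt q \le E$.  Since $v_i$ and $v_j$ are linearly independent, $|a| < 1$.  By \eqref{eq:monotone}, we have $1/P \le \|h\|^2 \le \|f_i\|^2 = 1 - x_i/2$.  Hence
\begin{equation} \label{eq:eps}
  0 < x_i/2 \le \ep \le 1/3.
\end{equation}

Let $W$ be the hyperplane of $V$ spanned by the $v_l$, $l \ne i,j$, and write $z^\circ$ for the orthogonal projection of $z \in V$ onto $W$.  Since $h \in \Sym(W)$, we have $\partial_z h = \partial_{z^\circ} h$.  Define a Hermitian form on $V$ by
\begin{align}
  \Lambda(u,v) &:= \rho(u,v) - \ep \ip{u^\circ}{v^\circ} \label{eq:Lambda-def} \\
  &\phantom{:}= \ip{uh}{vh} - \ip{u}{v} + \ep \ip{u-u^\circ}{v-v^\circ}, \label{eq:Lambda-alt}
\end{align}
where the second equality is \eqref{eq:one-vector}.

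\begin{lem} \label{lem:coercive}
  For all $z \in V$, we have $\Lambda(z) \ge \lambda |z^\circ|^2$.
\end{lem}

\begin{proof}
  By \eqref{eq:Lambda-def}, we may assume that $z$ is a unit vector in $W$.  Then $z$ and the $v_l$, $l \ne i,j$, are linearly dependent.  So $\Lambda(z) = \|zh\|^2 - 1 \ge \lambda$, by \eqref{eq:Lambda-alt} and \eqref{eq:induction}.
\end{proof}

We will evaluate $\Lambda$ on the vectors
\[
  \eta = w_i v_i + w_j v_j,\qquad
  \xi = w_i v_i - w_j v_j,\qquad
  y = \xi - \frac{\ip{\eta}{\xi}}{|\eta|^2} \eta.
\]
By \eqref{eq:relation}, $\eta$ is a nonzero element of $W$.  Hence both $y$ and $y^\circ$ are orthogonal to $\eta$, and $\xi - \xi^\circ = y - y^\circ$.  Directly from the definitions,
\begin{equation} \label{eq:Gram}
  |\eta|^2 = 2(E - q \re b),\quad
  |\xi|^2 = 2(E + q \re b),\quad
  \ip{\xi}{\eta} = x_i - x_j - 2 \bi q \im b.
\end{equation}
The Gram determinant of $\xi$ and $\eta$ is $|y|^2 |\eta|^2 = 4q(1-|a|^2)$.  We define
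\begin{equation} \label{eq:G-def}
  G := \frac{\ep |y|^2}{2q} = \frac{\ep (1-|a|^2)}{E - q \re b},
  \qquad
  g := 1 - \frac1G.
\end{equation}
The numbers $E$, $H$, $G$, and $g$ do not change when $i$ and $j$ are interchanged.

\begin{lem} \label{lem:values}
  We have
  \begin{equation} \label{eq:values}
    \Lambda(\eta) = 2q(\re b - 1),\quad
    \Lambda(\xi) = 2q(G - \re b) - \ep |y^\circ|^2,\quad
    \Lambda(\xi,\eta) = 2 \bi q \im b.
  \end{equation}
  Moreover,
  \begin{equation} \label{eq:disc}
    1 < \re b \le G
    \quad \text{and} \quad
    |b|^2 \le G \re b \le G^2.
  \end{equation}
\end{lem}

\begin{proof}
  Since $\eta h = w_i f_j + w_j f_i$ and $\xi h = w_i f_j - w_j f_i$, Proposition~\ref{prop:cofactors} gives
  \[
    \|\eta h\|^2 = 2E - 2q,\qquad \|\xi h\|^2 = 2E,\qquad \ip{\xi h}{\eta h} = x_i - x_j.
  \]
  Now \eqref{eq:values} follows from \eqref{eq:Lambda-alt}, \eqref{eq:Gram}, and the equality $\ep |\xi - \xi^\circ|^2 = 2qG - \ep |y^\circ|^2$.

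  By Lemma~\ref{lem:coercive}, $\Lambda$ is positive semidefinite and $\Lambda(\eta) > 0$.  So $1 < \re b \le G$, and the Cauchy--Schwarz inequality gives $(\im b)^2 \le (\re b - 1)(G - \re b)$.  Adding $(\re b)^2$ yields $|b|^2 \le G \re b - (G - \re b) \le G \re b$.
\end{proof}

\subsection{Numerical bounds}

Three further quantities will enter the dichotomy:
\[
  \Phi := \|\partial_i \partial_j h\|^2,\qquad
  \mu := \frac{\Lambda(\eta)}{|\eta|^2} = \frac{q(\re b - 1)}{E - q \re b},\qquad
  K := \frac{(n-3) \ep \Phi}{qG^2}.
\]
Note that $\mu \ge \lambda$, by Lemma~\ref{lem:coercive}.

\begin{lem} \label{lem:Phi}
  We have
  \begin{equation} \label{eq:Phi}
    \Phi = E - q \re b - \ep + (1-\ep)|a|^2 = (1-2\ep)|a|^2 - \ep g (1-|a|^2).
  \end{equation}
\end{lem}

\begin{proof}
  By \eqref{eq:one-vector} and Proposition~\ref{prop:cofactors},
  \[
    \rho(v_i) = \ep - \frac{x_j}{2},\qquad
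    \rho(v_j) = \ep - \frac{x_i}{2},\qquad
    \rho(v_i,v_j) = -\frac{w_i w_j}{2} - (1-\ep) a.
  \]
  Substituting into \eqref{eq:two-vectors}, with $\|v_i v_j h\| = 1$, gives the first equality.  The second holds since $E - q \re b = \ep(1-|a|^2)(1-g)$, by \eqref{eq:G-def}.
\end{proof}

\begin{lem} \label{lem:bounds}
  We have $0 < g \le H$ and $HG \le 1/2$, as well as
  \begin{gather}
    K \le \frac{n-3}{8}, \qquad K \mu \le \frac{n-3}{108}, \label{eq:crude} \\
    K \le (n-3) E (1-g) \left( 1 - \frac gH \right), \qquad \mu \le \frac{Hg}{1-g-H}. \label{eq:fine}
  \end{gather}
\end{lem}

\begin{proof}
  By \eqref{eq:disc}, we have $g > 0$ and $|a| = \sqrt q\, |b| \le \sqrt q\, G$.  Also
  \[
    \frac{\ep(1-|a|^2)}{G} = E - q \re b \ge \sqrt q\, (1-|a|).
  \]
  Thus $|a| \le \sqrt q\, G \le \ep(1+|a|)$.  It follows that $|a| \le \ep/(1-\ep) \le 1/2$, and that $HG \le \sqrt q\, G \le 1/2$.  In particular, $1-g-H = (1-HG)/G$ is positive.

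  The bound on $|a|$ can be written as $(1-2\ep)|a|^2 \le \ep^2 (1-|a|^2)$.  So \eqref{eq:Phi} gives
  \begin{equation} \label{eq:Phi-eps}
    0 \le \Phi \le \ep(\ep - g)(1-|a|^2).
  \end{equation}
  Hence $g \le \ep$, which means that $(1-\ep) G \le 1$.  By \eqref{eq:Phi} and \eqref{eq:disc}, we then have
  \[
    \ep - E = (1-\ep) q |b|^2 - q \re b - \Phi \le \big( (1-\ep) G - 1 \big) q \re b \le 0.
  \]

  Since $|a|^2 \le qG^2$, we have $K \le (n-3) \ep \Phi/|a|^2$.  By \eqref{eq:Phi}, this is at most $(n-3)\ep(1-2\ep) \le (n-3)/8$.  Next, \eqref{eq:disc} and \eqref{eq:G-def} give
  \[
    \mu \le \frac{q(G-1)}{E - q \re b} = \frac{qG^2 g}{\ep(1-|a|^2)}.
  \]
  So, by \eqref{eq:Phi-eps} and \eqref{eq:eps},
  \[
    K\mu \le \frac{(n-3) \Phi g}{1-|a|^2} \le (n-3) \ep g (\ep - g) \le \frac{(n-3)\ep^3}{4} \le \frac{n-3}{108}.
  \]
  This proves \eqref{eq:crude}.

  For \eqref{eq:fine}, observe that
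  \[
    \frac{\ep(1-|a|^2)}{|a|^2} = \frac{G(E - q \re b)}{q|b|^2} \ge \frac{E - qG}{qG} = \frac{1-g}{H} - 1.
  \]
  Using \eqref{eq:Phi}, and then $g \le \ep$, we get
  \[
    0 \le \frac{\Phi}{|a|^2} \le 1 - 2\ep + g - \frac{g(1-g)}{H} \le (1-g)\left( 1 - \frac gH \right).
  \]
  This shows that $g \le H$.  Together with $\ep \le E$, it also gives the bound on $K$.  Finally, $E - qG = E(1-HG) > 0$, and so $\mu \le q(G-1)/(E-qG) = Hg/(1-g-H)$.
\end{proof}

\subsection{The dichotomy}

\begin{defin}
  The pair $\{i,j\}$ is \emph{symmetric} if $\xi^\circ = 0$.
\end{defin}

If $\{i,j\}$ is symmetric, then $\xi$ is orthogonal to $\eta$ and to all $v_l$, $l \ne i,j$.  By \eqref{eq:Gram}, this implies that
\begin{equation} \label{eq:symmetric}
  x_i = x_j,\qquad a_{ij} \text{ is real},\qquad a_{il} = a_{jl} \text{ for all } l \ne i,j.
\end{equation}
In other words, the reflection in $W$ interchanges $v_i$ and $v_j$.

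\begin{prop} \label{prop:dichotomy}
  If the pair $\{i,j\}$ is not symmetric, then $K \ge 8/9$ or $K\mu/\lambda \ge 8/3$.
\end{prop}

\begin{proof}
  Put $X_1 = \Lambda(\xi)$, $X_2 = \ep |y^\circ|^2$, and $t = \mu/\lambda$.  By hypothesis and Lemma~\ref{lem:coercive}, $X_1 > 0$.  We will bound the number $\Theta := \ip{\partial_y^2 h}{\partial_i \partial_j h}$ from below and from above.

  We have $v_i v_j \partial_y h = \sum_{l \ne i,j} \ip{y}{v_l} f_l$, and $\sum_{l \ne i,j} w_l \ip{y}{v_l} = - \ip{y}{\eta} = 0$.  By Proposition~\ref{prop:cofactors}, $v_i v_j \partial_y h$ is therefore orthogonal to $f_i$ and $f_j$.  Since $yh$ is a linear combination of $f_i$ and $f_j$, we obtain
  \[
    0 = \ip{\partial_y h}{\partial_i \partial_j (yh)}
    = \ip{v_i}{y} \rho(v_j,y) + \ip{v_j}{y} \rho(v_i,y) + \Theta.
  \]
  Now $\ip{\eta}{y} = 0$ and $\ip{\xi}{y} = |y|^2$.  So $\ip{v_i}{y} = c w_j$ and $\ip{v_j}{y} = -c w_i$, where $c = |y|^2/(2\sqrt q) = \sqrt q\, G/\ep$.  Thus
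  \[
    \Theta = c \rho(\xi,y) = c \big( \Lambda(\xi,y) + \ep \ip{\xi^\circ}{y^\circ} \big) = c \big( \Lambda(\xi,y) + X_2 \big).
  \]
  By \eqref{eq:Gram} and \eqref{eq:values},
  \[
    \re \Lambda(\xi,y) = \Lambda(\xi) - \frac{\re \big( \ip{\eta}{\xi} \Lambda(\xi,\eta) \big)}{|\eta|^2}
    = X_1 + \frac{4q^2 (\im b)^2}{|\eta|^2} \ge X_1.
  \]
  Hence
  \begin{equation} \label{eq:Theta-lower}
    |\Theta| \ge c (X_1 + X_2).
  \end{equation}

  Next let $u = \eta/|\eta|$, so that $\Lambda(u) = \mu$.  Since $y^\circ$ is orthogonal to $u$, Lemma~\ref{lem:coercive} shows that $\Lambda(y+su) - \lambda |s|^2 \ge 0$ for all $s \in \C$.  Therefore $|\Lambda(u,y)|^2 \le (\mu - \lambda) \Lambda(y)$, and
  \[
    X_1 \ge \min_{s \in \C} \Lambda(y+su) = \Lambda(y) - \frac{|\Lambda(u,y)|^2}{\mu} \ge \frac{\Lambda(y)}{t}.
  \]
  It follows that $\|\partial_y h\|^2 = \Lambda(y) + X_2 \le tX_1 + X_2$.  The polynomial $\partial_y h$ lies in $\Sym(W)$ and is homogeneous of degree $n-3$.  So the Cauchy--Schwarz inequality and \eqref{eq:degree} give
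  \begin{equation} \label{eq:Theta-upper}
    |\Theta|^2 \le \Phi \|\partial_y^2 h\|^2 \le (n-3) \Phi |y^\circ|^2 (tX_1 + X_2) = c^2 K X_2 (tX_1 + X_2).
  \end{equation}

  Finally, note that $9(X_1+X_2)^2 - 8X_2(3X_1+X_2) = (3X_1-X_2)^2 \ge 0$.  Combining this with \eqref{eq:Theta-lower} and \eqref{eq:Theta-upper}, we find that
  \[
    (X_1+X_2)^2 \le K X_2 (tX_1+X_2) \le \tfrac98 K \max\{1,t/3\} (X_1+X_2)^2.
  \]
  Since $X_1 + X_2 > 0$, the proposition follows.
\end{proof}

\begin{cor} \label{cor:small}
  If $n \le 6$, then every pair is symmetric.
\end{cor}

\begin{proof}
  By \eqref{eq:crude} and Lemma~\ref{lem:gap}, we have $K \le 3/8$ and $K\mu/\lambda < 96/36 = 8/3$.
\end{proof}

%
\section{Pierce's conjecture} \label{sec:main}
%

In Sections~\ref{subsec:light} and~\ref{subsec:rows} we assume that $n \ge 7$ and put $k = n-1$, so that $\lambda \ge 1/(4k^2)$.  A hat denotes multiplication by $k$.  For instance, $\hat x_i = k x_i$ and $\hat E = kE$.

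\subsection{Pairs with a small weight} \label{subsec:light}

\begin{lem} \label{lem:light}
  Suppose that $\hat x_i \le 1$ and that the pair $\{i,j\}$ is not symmetric.  Then
  \[
    \hat x_i + \hat x_j \ge \frac{20}{9}
    \qquad \text{and} \qquad
    \hat g \le \hat x_i + \hat x_j - 2.
  \]
\end{lem}

\begin{proof}
  We must show that $\hat E \ge 10/9$ and $\hat g \le 2\hat E - 2$.  We treat the two alternatives of Proposition~\ref{prop:dichotomy} in turn.

  Suppose first that $K \ge 8/9$.  By \eqref{eq:fine} and $H \le E$, we have $K \le \frac{k-2}{k} (\hat E - \hat g)$.  Hence
  \begin{equation} \label{eq:case-a}
    \hat g \le \hat E - \frac89 - \frac{16}{9k}.
  \end{equation}
  If $\hat E < 10/9$, then $\hat g < \frac29 - \frac{16}{9k}$ and $\hat H < 10/9$, so that $g + H < \frac{4}{3k}$.  The inequality $\lambda \le \mu$ and \eqref{eq:fine} then give $\hat g \hat H \ge \frac14 (1 - \frac{4}{3k})$.  Thus $\hat g \ge \frac{9}{40} - \frac{3}{10k}$, which is a contradiction because $9/40 > 2/9$ and $3/10 < 16/9$.  So $\hat E \ge 10/9$, and \eqref{eq:case-a} yields $\hat g \le \hat E - 8/9 \le 2 \hat E - 2$.

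  Now suppose that $K\mu/\lambda \ge 8/3$.  By \eqref{eq:fine}, we have $K\mu \le (k-2) Eg(H-g)/(1-HG)$.  Hence
  \begin{equation} \label{eq:case-b}
    \hat E \hat g (\hat H - \hat g) \ge \frac23 \cdot \frac{1-HG}{1-2/k}.
  \end{equation}
  Assume that the conclusion of the lemma fails.  We claim that
  \begin{equation} \label{eq:claim}
    \hat H < \sqrt2 \qquad \text{and} \qquad \hat E \hat g (\hat H - \hat g) < 2/3.
  \end{equation}
  If $\hat E < 10/9$, this holds because $\hat H \le \hat E$ and $\hat E \hat g (\hat H - \hat g) \le \hat E^3/4$.  Otherwise $\hat E \ge 10/9$ and $\hat E < 1 + \hat g/2$.  Then $\hat x_i \le 1 < \hat x_j$, and so $\hat E \hat H = \hat x_i \hat x_j \le 2 \hat E - 1$.  In particular, $\hat g \le \hat H < 2$, and
  \[
    0 \le \hat E(\hat H - \hat g) \le \hat E (2 - \hat g) - 1 < 1 - \hat g^2/2.
  \]
  Thus $\hat g < \sqrt 2$, so that $\hat E < 1 + 1/\sqrt2$ and $\hat H \le 2 - 1/\hat E < \sqrt 2$.  Moreover, $\hat E \hat g (\hat H - \hat g) < \hat g (1 - \hat g^2/2) \le (2/3)^{3/2}$.  This proves \eqref{eq:claim}.

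  Since $g \le H$ and $k \ge 6$, we now have
  \[
    HG \le \frac{H}{1-H} < \frac{\sqrt2}{k - \sqrt2} < \frac2k.
  \]
  So the right side of \eqref{eq:case-b} exceeds $2/3$, contradicting \eqref{eq:claim}.
\end{proof}

\subsection{Comparing two rows} \label{subsec:rows}

We now restore the indices, writing $\eta_{ij}$, $H_{ij}$, $G_{ij}$, and $g_{ij}$ for the objects attached to the pair $\{i,j\}$.  Let $m$ be the smallest weight, let $M$ be the largest, and let $S$ be the sum of all the weights.  By \eqref{eq:eps}, we have $M \le 2/3$.

\begin{lem} \label{lem:lightest}
  We have $\hat m < 1$ and $S - m < 1$.  More precisely, $S \le 1 + \frac45 m$.
\end{lem}

\begin{proof}
  Choose $i$ with $x_i = m$.  For $l \ne i$, the inequality $\Lambda(\eta_{il}) \ge \lambda |\eta_{il}|^2$ reads
  \[
    2 m x_l (\re b_{il} - 1) \ge \lambda (m + x_l - 2 m x_l \re b_{il}).
  \]
  Sum over $l \ne i$, and use \eqref{eq:row} together with $S - m \ge km$.  This gives
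  \[
    2m \big( 1 - (S-m) \big) \ge \lambda \big( km + (S-m) - 2m \big) \ge 2\lambda (k-1) m.
  \]
  Therefore $\hat m \le S - m \le 1 - (k-1)\lambda < 1$.  Finally, $(k-1)\lambda \ge \frac{k-1}{4k^2} \ge \frac{1}{5k} > \frac m5$.
\end{proof}

\begin{prop} \label{prop:large}
  If $n \ge 7$, then every pair is symmetric.
\end{prop}

\begin{proof}
  If $M = m$, then $\hat x_i + \hat x_j < 2$ for all $i$ and $j$, and the result follows from Lemma~\ref{lem:light}.  So we assume that $M > m$ and derive a contradiction.  Let
  \[
    L = \{l \mid x_l = m\},\qquad \theta = \frac{|L|-1}{k},\qquad z = \frac{10}{9} - \hat m > 0.
  \]
  By \eqref{eq:symmetric}, a pair with one index in $L$ and the other outside $L$ is not symmetric.  Hence Lemma~\ref{lem:light} applies to every such pair.

  In particular, $\hat x_l \ge \frac{10}{9} + z$ for all $l \notin L$.  Since $S - m < 1$, it follows that $\theta (\frac{10}{9} - z) + (1-\theta)(\frac{10}{9} + z) < 1$.  That is,
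  \begin{equation} \label{eq:theta-lower}
    \theta > \frac12 + \frac{1}{18z}.
  \end{equation}

  Now choose $j$ with $x_j = M$.  By \eqref{eq:row} and \eqref{eq:disc}, we have $\sum_{l \ne j} x_l G_{jl} \ge 1$.  Using $G_{jl}(1-g_{jl}) = 1$ and Lemma~\ref{lem:lightest}, we obtain
  \[
    \sum_{l \ne j} x_l G_{jl} (M - g_{jl})
    = S - M - (1-M) \sum_{l \ne j} x_l G_{jl}
    \le S - 1 \le \frac45 m.
  \]
  All terms on the left are nonnegative, since $g_{jl} \le H_{jl} \le M$.  For $l \in L$, Lemma~\ref{lem:light} gives $\hat M - \hat g_{jl} \ge 2 - \hat m = z + \frac89$.  So each $l \in L$ contributes at least $m(z+\frac89)/k$, and therefore
  \[
    \theta \left( z + \frac89 \right) \le \frac45.
  \]
  On the other hand, \eqref{eq:theta-lower} and the inequality of arithmetic and geometric means give
  \[
    \theta \left( z + \frac89 \right) > \frac12 + \frac z2 + \frac{4}{81z} \ge \frac12 + \frac{2\sqrt2}{9} > \frac45.
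  \]
  This is the desired contradiction.
\end{proof}

\subsection{The main theorem}

\begin{theo} \label{theo:main}
  Let $n \ge 2$, and let $A$ be a singular $n \times n$ complex correlation matrix.  Then
  \[
    \per A \ge \per Y_n = \left( \frac{n}{n-1} \right)^n \sum_{r=0}^n \frac{(-1)^r n!}{(n-r)!\, n^r}.
  \]
  Equality holds if and only if $A = D^* Y_n D$ for some diagonal unitary matrix $D$.
\end{theo}

\begin{proof}
  Conjugation by a diagonal unitary matrix does not change the permanent.  It therefore suffices to show that every minimizer has the stated form.  If $n = 2$, singularity means that $|a_{12}| = 1$, and so every singular correlation matrix has this form.

  Let $n \ge 3$, and assume the theorem in order $n-1$.  Take any minimizer $A$, and normalize it as in Section~\ref{sec:minimizers}.  By Corollary~\ref{cor:small} and Proposition~\ref{prop:large}, every pair is symmetric.  Then \eqref{eq:symmetric} shows that the $w_i$ are all equal and that the off-diagonal entries of $A$ have a common real value.  Since $Aw = 0$, this value is $-1/(n-1)$.  Thus $A = Y_n$.
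\end{proof}

\begin{cor} \label{cor:Marcus}
  Let $n \ge 2$.
  \begin{enumerate}
    \item Every singular positive semidefinite $n \times n$ matrix $A$ satisfies
      \[
        \per A \ge p_n\, a_{11} \dotsm a_{nn}.
      \]
    \item If $Z_1,\dotsc,Z_n$ are linearly dependent, jointly Gaussian, circularly symmetric complex random variables, then
      \[
        \mathbb{E} |Z_1 \dotsm Z_n|^2 \ge p_n\, \mathbb{E}|Z_1|^2 \dotsm \mathbb{E}|Z_n|^2.
      \]
  \end{enumerate}
  In both statements, the constant $p_n$ is the best possible.
\end{cor}

\begin{proof}
  If some $a_{ii}$ is zero, then both sides of (1) vanish.  Otherwise, apply Theorem~\ref{theo:main} to the matrix with entries $a_{ij}/\sqrt{a_{ii}a_{jj}}$.  By Wick's formula, the left side of (2) is the permanent of the covariance matrix of the $Z_i$, so (2) follows from (1).  The matrix $Y_n$ gives equality in both cases.
\end{proof}

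%
\section{Further directions} \label{sec:further}
%

We close with two extensions of Theorem~\ref{theo:main} that we have not been able to prove.

\subsection{A prescribed least eigenvalue}

A correlation matrix has least eigenvalue $1-t$, with $0 < t \le 1$, exactly when it equals $(1-t)I + tA$ for a singular correlation matrix $A$.  We expect that $(1-t)I + tY_n$ has the least permanent among such matrices.  For $t<1$, the identity $\Theta = c\rho(\xi,y)$ used in Proposition~\ref{prop:dichotomy} acquires extra terms, and the estimates of Section~\ref{sec:pairs} would have to be redone uniformly in $t$.

\subsection{Higher corank}

Theorem~\ref{theo:main} finds the least permanent of $n$ unit vectors in $\C^d$ when $n = d+1$.  For larger $n$, one can split the vectors into groups of size $d+1$ and apply Lieb's inequality \cite{Lie66}, which says that the permanent of a positive semidefinite block matrix is at least the product of the permanents of its diagonal blocks.  This gives the lower bound $p_{d+1}^{\lfloor n/(d+1) \rfloor}$, which we do not expect to be sharp.  It would be interesting to identify the minimizers for $n = d+2$.  The proof of Proposition~\ref{prop:cofactors} still shows that the normalized cofactor matrix differs from the identity by a matrix supported on the space of linear relations, but that space is no longer a line.

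\end{document}
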